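\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\res}{\mathbf k}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V_+}
\newcommand{\ann}{\operatorname{Ann}_R}
\newcommand{\gcl}{\operatorname{gcl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\embd}{\operatorname{emb\,dim}}

\begin{document}

\title{Minimal Gorenstein covers from a single matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elias, Homs and Mourrain proved that the minimal Gorenstein covers of a local
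Artin algebra $A=\res[\![x_1,\dots,x_n]\!]/I$ are parametrized by a
quasi-projective variety. We give a shorter proof, which compares the
dimensions of two nested vector spaces. It describes the variety, in every
colength, by one closed and one open rank condition on a matrix of linear
forms. Colengths $1$ and $2$ need no separate treatment, and no elimination is
required. We also give a short proof of the integration formula from which the
matrix is computed.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=R/I$ be a local Artin $\res$-algebra, where
$R=\res[\![x_1,\dots,x_n]\!]$. A Gorenstein cover of $A$ is an Artin Gorenstein
ring $G=R/J$ with $J\subseteq I$. The least value of $\ell(G)-\ell(A)$ is the
Gorenstein colength $\gcl(A)$, a notion due to Ananthnarayan \cite{Ana08}, and
the covers that attain it are called minimal. We consider two questions.

\medskip
{\sc Question A}: Why do the minimal covers of $A$ form an algebraic family?

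\medskip
{\sc Question B}: What are the equations of this family?

\medskip
The study of colength one goes back to Teter \cite{Tet74} and Huneke--Vraciu
\cite{HV06}. Elias and Silva \cite{ES17} treated it with inverse systems and
introduced the Teter variety, and Elias and Homs \cite{EH18} characterized the
inverse systems of minimal covers in colength two. Question A was answered in
general by Elias, Homs and Mourrain. In their theorem, $\LL_{A,t}$ is the space
of polynomials $F$ with $\m^t\circ F\subseteq I^\perp$, taken modulo the inverse
system $I^\perp$.

\begin{theorem}[{\cite[Theorem 4.2]{EHM}}]\label{main}
Let $\res$ be algebraically closed and let $t=\gcl(A)$. The points
$[\overline F]\in\PP(\LL_{A,t})$ for which $R/\ann F$ is a minimal Gorenstein
cover of $A$ are the closed points of a quasi-projective subvariety $MGC^n(A)$
of $\PP(\LL_{A,t})$.
\end{theorem}

The proof in \cite{EHM} has two stages. First, the colon ideals of \cite{EH18}
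and Nakayama's lemma show that a cover does not depend on the representative of
$\overline F$. Then a complement of $I^\perp$ is chosen, and level sets of two
semicontinuous functions on it are intersected. Question B is treated in
\cite[Section 5]{EHM} by further arguments for $t=1$ and $t=2$. The second case
uses an incidence variety in a product of projective spaces, followed by
projective elimination. For more on the subject see the thesis \cite{Hom19}. In
two variables, Homs and Winz \cite[Corollary 6.8]{HW} later used Hilbert--Burch
matrices to show that the covers with a given lex-segment leading term ideal
form a quasi-affine variety. We know of no proof of Theorem~\ref{main} other
than the original one.

In this note we obtain the independence of the representative, the existence of
the variety and its equations from the single inclusion
$$
\m\circ F+\m\circ I^\perp\ \subseteq\ \m\circ F+I^\perp .
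$$
Both sides visibly depend only on the point $[\overline F]$. We bound the
dimension of the larger space from above, and that of the smaller one from
below, by the same number. This forces equality, and equality says that $F$
defines a cover. The use of rank conditions, and of Nakayama's lemma modulo
$\m\circ I^\perp$, comes from \cite{EHM}. Our contribution is the choice of
these two spaces, which makes the remaining steps unnecessary.

Section 2 fixes the notation. Section 3 contains the criterion for covers and
Section 4 deduces Theorem~\ref{main}, with equations. The only results assumed
are Macaulay's duality and Nakayama's lemma. The last two sections are not needed
for the theorem. Section 5 reproves the integration formula
\cite[Theorem 3.8]{EHM} and reads off the cases of low colength, and Section 6
works out by hand examples of colengths $2$ and $3$.

\section{Inverse systems and their integrals}

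Let $\res$ be any field and let $\m$ be the maximal ideal of $R$. The ring $R$
acts on $S=\res[y_1,\dots,y_n]$ by contraction: $x^\alpha\circ y^\beta$ is
$y^{\beta-\alpha}$ if $\beta-\alpha\in\mathbb N^n$, and is $0$ otherwise. We
write $\langle F\rangle=R\circ F$. All dimensions are taken over $\res$, and
varieties are allowed to be reducible or empty.

Macaulay's duality states that $I\mapsto I^\perp=\{F\in S\mid I\circ F=0\}$ is
an inclusion-reversing bijection from the $\m$-primary ideals of $R$ to the
non-zero finitely generated submodules of $S$, with inverse $\ann$. Moreover
$\dim I^\perp=\ell(R/I)$, and $R/I$ is Gorenstein exactly when $I^\perp$ is
cyclic; see \cite[Section 21.2]{Eis95}. Thus the Gorenstein covers of $A=R/I$
are the rings $R/\ann F$ with $I^\perp\subseteq\langle F\rangle$. From now on we
set
$$
M=I^\perp,\qquad \tau=\dim M/(\m\circ M).
$$
The number $\tau$ is the Cohen--Macaulay type of $A$.

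\begin{definition}[\cite{EHM}]
The integral of a submodule $N\subseteq S$ with respect to an ideal $K$ is the
submodule $\int_K N=\{F\in S\mid K\circ F\subseteq N\}$. We put
$\LL_{A,t}=\left(\int_{\m^t}M\right)/M$.
\end{definition}

If the elements of $M$ have degree at most $s$, then those of $\int_{\m^t}M$
have degree at most $s+t$. Hence $\LL_{A,t}$ has finite dimension.

\section{Recognizing Gorenstein covers}

\begin{definition}
We say that $F\in S$ defines a $t$-cover of $A$ if $M\subseteq\langle F\rangle$
and $\dim\langle F\rangle=\ell(A)+t$.
\end{definition}

The minimal covers are the $t$-covers with $t=\gcl(A)$. Note that for $F\neq0$
the module $\langle F\rangle$ is isomorphic to the local ring $R/\ann F$.
Therefore $\m\circ F$ has codimension one in $\langle F\rangle$ and contains all
its proper submodules.

\begin{proposition}\label{key}
Let $t\geq1$. A polynomial $F\in S$ defines a $t$-cover of $A$ if and only if
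\begin{equation}\label{two}
\dim(\m\circ F+M)\ \leq\ \ell(A)+t-1\ \leq\ \dim(\m\circ F+\m\circ M).
\end{equation}
\end{proposition}

\begin{proof}
If $F$ defines a $t$-cover, then $M$ is a proper submodule of
$\langle F\rangle$, so $M\subseteq\m\circ F$. Both spaces in \eqref{two} are
then equal to $\m\circ F$, which has dimension $\ell(A)+t-1$.

Conversely, assume \eqref{two}. The space on the right is contained in the one
on the left, so they are equal. Hence $M\subseteq\m\circ F+\m\circ M$, and
Nakayama's lemma gives $M\subseteq\m\circ F$. In particular $F\neq0$, and
\eqref{two} reads $\dim(\m\circ F)=\ell(A)+t-1$. So
$\dim\langle F\rangle=\ell(A)+t$.
\end{proof}

\section{The variety of minimal Gorenstein covers}

It remains to write \eqref{two} in coordinates. Let $t\geq1$, and fix a basis of
$\left(\int_{\m^{t-1}}M\right)/(\m\circ M)$ whose first $\tau$ elements are a
basis of $M/(\m\circ M)$.

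\begin{definition}
For $F\in\int_{\m^t}M$, let $U_F$ be the matrix whose rows are the coordinates
in this basis of the classes of $x^\alpha\circ F$, for $1\leq|\alpha|\leq t$. Let
$B_F$ be the matrix $U_F$ without its first $\tau$ columns.
\end{definition}

The matrix $U_F$ is linear in $F$ and vanishes for $F\in M$, so its entries are
linear forms on $\LL_{A,t}$. Let $\mathfrak b_t$ be the homogeneous ideal
generated by the minors of order $t$ of $B_F$, and $\mathfrak a_t$ the one
generated by the minors of order $\tau+t-1$ of $U_F$. If there are no such
minors, the ideal is zero.

\begin{theorem}\label{equations}
Let $t\geq1$. A polynomial $F\in S$ defines a $t$-cover of $A$ if and only if
$F\in\left(\int_{\m^t}M\right)\setminus M$ and $[\overline F]$ lies in the
quasi-projective variety
$$
X_t=\VV(\mathfrak b_t)\setminus\VV(\mathfrak a_t)\subseteq\PP(\LL_{A,t}).
$$
In that case the cover $R/\ann F$ depends only on the point $[\overline F]$.
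\end{theorem}

\begin{proof}
If $F$ defines a $t$-cover, then $\langle F\rangle/M$ has length $t$, so it is
non-zero and killed by $\m^t$. We may therefore assume that
$F\in\left(\int_{\m^t}M\right)\setminus M$. Then
$\m^{t+1}\circ F\subseteq\m\circ M$, so the rows of $U_F$ span
$(\m\circ F+\m\circ M)/(\m\circ M)$ and the rows of $B_F$ span
$(\m\circ F+M)/M$. Since $\dim M=\ell(A)$ and $\dim(\m\circ M)=\ell(A)-\tau$,
condition \eqref{two} becomes
$$
\rk B_F\leq t-1\qquad\text{and}\qquad\rk U_F\geq\tau+t-1,
$$
that is, $[\overline F]\in X_t$. The inverse system of the cover is
$\langle F\rangle=\langle F\rangle+M$, which depends only on $[\overline F]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $t\geq1$, take $MGC^n(A)=X_t$. Its closed points are its $\res$-points
because $\res$ is algebraically closed. If $t=0$, then $\PP(\LL_{A,0})$ is empty
and there is nothing to prove.
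\end{proof}

\begin{remark}
Theorem~\ref{equations} assumes neither that $t$ is minimal nor that
$I\subseteq\m^2$. So Theorem~\ref{main} holds for every presentation of $A$, and
also if covers in more than $n$ variables are admitted in the definition of
$\gcl(A)$. The bound of \cite[Proposition 4.3]{EHM} on the number of variables
needed follows as well. Indeed, a $t$-cover $G=R/\ann F$ with $t\geq 1$ has
$\m\circ M\subseteq\m^2\circ F$, whence
$$
\embd(G)=\dim\frac{\m\circ F}{\m^2\circ F}\leq\dim\frac{\m\circ F}{\m\circ M}
=\tau+t-1 .
$$
\end{remark}

\section{Computing the variety}

In the rest of the paper $\res$ is algebraically closed and $A$ is not
Gorenstein. By Theorem~\ref{equations}, $\gcl(A)$ is the first $t\geq1$ with
$X_t\neq\emptyset$, and this $X_t$ is $MGC^n(A)$. To write down $U_F$ one only
needs bases of the successive integrals of $M$.

\subsection{Integrals}

The definition gives $\int_{\m^t}M=\int_\m\left(\int_{\m^{t-1}}M\right)$, so it
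is enough to integrate with respect to $\m$. The next result reduces this to a
linear system. It is \cite[Theorem 3.8]{EHM}, where each $g_k$ is written in a
basis of $N$, and it adapts the integration method of Mourrain \cite{Mou97}. The
proof below is the familiar coefficient argument showing that a closed
polynomial $1$-form is exact, applied to contraction.

\begin{theorem}\label{integration}
Let $N$ be a submodule of $S$ and let $\Lambda\in S$ have zero constant term.
Then $\Lambda\in\int_\m N$ if and only if there are $g_1,\dots,g_n\in N$ with
\begin{equation}\label{primitive}
\Lambda=\sum_{k=1}^n y_k\,g_k\big|_{y_{k+1}=\dots=y_n=0}
\end{equation}
and $x_l\circ g_k=x_k\circ g_l$ for all $k<l$.
\end{theorem}

\begin{proof}
Every $\Lambda$ with zero constant term satisfies \eqref{primitive} with
$g_k=x_k\circ\Lambda$, because the $k$-th summand then collects the terms of
$\Lambda$ whose last variable is $y_k$. As contractions commute, this proves the
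direct implication.

Conversely, let $g_1,\dots,g_n$ be as in the statement, and let $e_1,\dots,e_n$
be the unit vectors of $\mathbb N^n$. For $\alpha\neq0$ choose $k$ with
$\alpha_k>0$, and let $c_\alpha$ be the coefficient of $y^{\alpha-e_k}$ in
$g_k$. Another choice $l$ gives the same value, since the two values are the
coefficients of $y^{\alpha-e_k-e_l}$ in $x_l\circ g_k$ and in $x_k\circ g_l$.
Hence the polynomial $P=\sum_{\alpha\neq0}c_\alpha y^\alpha$ satisfies
$x_k\circ P=g_k\in N$ for all $k$, so $P\in\int_\m N$. The first paragraph,
applied to $P$, gives $P=\Lambda$.
\end{proof}

\subsection{Teter rings}

For $t=1$ the matrix $B_F$ has no columns, so $\mathfrak b_1=0$, and $U_F$ has
size $n\times\tau$. We recover \cite[Theorem 5.6]{EHM}, with minors of order
$\tau$ in place of minors of order $\ell(A)$.

\begin{corollary}
We have $\gcl(A)=1$ if and only if $\mathfrak a_1\neq0$, and then
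$MGC^n(A)=\PP(\LL_{A,1})\setminus\VV(\mathfrak a_1)$. If $\gcl(A)=1$ and
$I\subseteq\m^2$, then $U_F$ is square and $\mathfrak a_1=(\det U_F)$.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{equations} for $t=1$. If $F$ defines a
$1$-cover $R/J$, then $M=\m\circ F\cong\m/J$. When $J\subseteq I\subseteq\m^2$,
this module is minimally generated by $n$ elements, so $\tau=n$.
\end{proof}

\subsection{Gorenstein colength 2}

For $t=2$ the rows of $B_F$ with $|\alpha|=2$ vanish. The other $n$ rows form
the matrix called $B_H$ in \cite[Section 5.3]{EHM}, so $\mathfrak b_2$ is the
ideal $\mathfrak b$ of that paper. There the locus to be removed from
$\VV(\mathfrak b)$ is found by adding $n$ variables and then eliminating them.
Theorem~\ref{equations} gives it directly.

\begin{corollary}
Suppose that $\gcl(A)>1$. Then $\gcl(A)=2$ if and only if some minor of order
$\tau+1$ of $U_F$ is non-zero at some point of $\VV(\mathfrak b_2)$. In that
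case $MGC^n(A)=\VV(\mathfrak b_2)\setminus\VV(\mathfrak a_2)$.\qed
\end{corollary}

\section{Examples}

In both examples $n=2$ and $\tau=2$. We omit the zero rows of $U_F$ and label
the others by $x^\alpha$. The matrix $B_F$ is the right-hand block.

\begin{example}
Let $I=(x_1^2,x_1x_2^2,x_2^4)$, so that $M=\langle y_1y_2,y_2^3\rangle$. The
elements of $\LL_{A,2}$ are represented by
$$
F=a_1y_2^4+a_2y_1y_2^2+a_3y_1^2+b_1y_1^2y_2+b_2y_1y_2^3+b_3y_2^5+b_4y_1^3,
$$
and $U_F$ is
$$
\begin{array}{c|cc|ccc}
 & y_1y_2 & y_2^3 & y_2^4 & y_1y_2^2 & y_1^2\\ \hline
x_1   & b_1 & b_2 & 0   & 0   & b_4\\
x_2   & a_2 & a_1 & b_3 & b_2 & b_1\\
x_2^2 & b_2 & b_3 & 0   & 0   & 0
\end{array}
$$
On $\LL_{A,1}$ all the $b_i$ vanish and the rank is at most $1$, so
$X_1=\emptyset$. For $t=2$, the condition $\rk U_F\geq3$ requires
$(b_2,b_3)\neq0$. Then $\rk B_F\leq1$ means $b_4=0$, and we get
$$
MGC^2(A)=X_2=\VV(b_4)\setminus\VV(b_1b_3-b_2^2)\subseteq\PP^6 .
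$$
This agrees with the result obtained by elimination at the end of
\cite[Section 5]{EHM}.
\end{example}

\begin{example}
Let $I=(x_1^2,x_1x_2^3,x_2^6)$, so that $M=\langle y_1y_2^2,y_2^5\rangle$. The
elements of $\LL_{A,3}$ are represented by
\begin{align*}
F={}&a_1y_1^2+a_2y_1y_2^3+a_3y_2^6+b_1y_1^2y_2+b_2y_1y_2^4+b_3y_2^7+b_4y_1^3\\
&+c_1y_1^2y_2^2+c_2y_1y_2^5+c_3y_2^8+c_4y_1^3y_2+c_5y_1^4 .
\end{align*}
The subspaces $\LL_{A,2}$ and $\LL_{A,1}$ are given by $c=0$ and by $b=c=0$. The
matrix $U_F$ is
$$
\begin{array}{c|cc|ccccccc}
 & y_1y_2^2 & y_2^5 & y_1^2 & y_1y_2^3 & y_2^6 & y_1^2y_2 & y_1y_2^4 & y_2^7 & y_1^3\\ \hline
x_1    & c_1 & c_2 & b_4 & 0   & 0   & c_4 & 0   & 0   & c_5\\
x_2    & a_2 & a_3 & b_1 & b_2 & b_3 & c_1 & c_2 & c_3 & c_4\\
x_1^2  & 0   & 0   & c_5 & 0   & 0   & 0   & 0   & 0   & 0\\
x_1x_2 & 0   & 0   & c_4 & 0   & 0   & 0   & 0   & 0   & 0\\
x_2^2  & b_2 & b_3 & c_1 & c_2 & c_3 & 0   & 0   & 0   & 0\\
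x_2^3  & c_2 & c_3 & 0   & 0   & 0   & 0   & 0   & 0   & 0
\end{array}
$$
If $b=c=0$, then $\rk U_F\leq1$, so $X_1=\emptyset$. If $c=0$ and
$\rk U_F\geq3$, then $b_4\neq0$ and $(b_2,b_3)\neq0$. This gives $\rk B_F=2$, so
$X_2=\emptyset$.

For $t=3$ we need $\rk B_F\leq2$ and $\rk U_F\geq4$. If $c_2=c_3=0$, the second
condition forces $(c_4,c_5)\neq0$ and $(b_2,b_3)\neq0$, and then
$\rk B_F\geq3$. So we may assume $(c_2,c_3)\neq0$. The rows $x_2$ and $x_2^2$
are now independent on the columns $y_1y_2^3$, $y_2^6$, $y_1y_2^4$, $y_2^7$,
where all other rows vanish. Hence $\rk B_F\leq2$ if and only if
$b_4=c_4=c_5=0$, and in that case
$\rk U_F=2+\rk\left(\begin{smallmatrix}c_1&c_2\\c_2&c_3\end{smallmatrix}\right)$.
Therefore the least colength of a cover $R/J$ of $A$ is $3$, and
$$
MGC^2(A)=X_3=\VV(b_4,c_4,c_5)\setminus\VV(c_1c_3-c_2^2)\subseteq\PP^{11}.
$$
\end{example}

\end{document}
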